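\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathit{OPT}}

\title{The Approximability of Dual Power Assignment in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{dual power assignment} problem, each of $N$ wireless nodes in the plane transmits with a low range $r_L$ or a high range $r_H$. The goal is to make the network strongly connected with as few high nodes as possible. Previous work gave constant approximation ratios. We show that the approximability of the problem is governed by $\rho=r_H/r_L$. We give a $(1+\eps)$-approximation algorithm that runs in time $2^{(\rho/\eps)^{O(1)}}N^{O(1)}$, which is a polynomial-time approximation scheme for every fixed pair of power levels. When $\rho$ is part of the input, we show that no such scheme exists unless $\mathrm{P}=\mathrm{NP}$. Under the Exponential Time Hypothesis, a factor $2^{\rho^{\Omega(1)}}$ in the running time is unavoidable.

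The algorithm rests on a contraction theorem for sparse string graphs. This theorem also gives approximation schemes for the strongly connected spanning subgraph problem and the graphic traveling salesman problem on these graphs. Finally, we confirm the conjecture of Abu-Affash, Carmi and Parush Tzur on second Hamiltonian cycles.
\end{abstract}

\section{Introduction}
Let $P$ be a set of $N$ wireless nodes in the plane. A \emph{power assignment} gives each node $p$ a range $r_p$. Its \emph{communication graph} has an arc $(p,q)$ whenever $|pq|\le r_p$, and its total power is $\sum_p r_p^\alpha$, for a constant $\alpha\ge1$. In the \emph{dual power assignment} (DPA) problem only two ranges $0<r_L<r_H$ are available, and the communication graph must be strongly connected. The objective is to minimize the number of \emph{high} nodes, that is, nodes of range $r_H$. We write $\OPT$ for this minimum and put $\rho=r_H/r_L$. Coordinates and ranges are rational.

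DPA is NP-hard~\cite{CK,Rong}. Rong et al.~\cite{Rong} obtained the ratio $2$. It was lowered to $9/5$ by Carmi and Katz~\cite{CK}, to $7/4$ by Chen et al.~\cite{Chen}, and to about $1.61$ by Calinescu~\cite{Cal}. Abu-Affash, Carmi and Parush Tzur~\cite{ACP} reached $11/7$ by proving special cases of a conjecture on second Hamiltonian cycles, and Grimmer~\cite{Gri} reached $3/2$. These algorithms work with the graph formed by the components of the low-range network. To our knowledge, it was open whether the geometry of the plane permits an approximation scheme, even for fixed $r_L$ and $r_H$.

For connectivity problems in planar and minor-free graphs, approximation schemes are obtained by contracting a cheap set of edges so that the treewidth becomes bounded. This method is due to Klein~\cite{Klein}; see also Demaine et al.~\cite{DHK}, and Panolan et al.~\cite{PSZ} for unit disk graphs. These results do not cover DPA. The vertices that matter in DPA are the low-range components, and a component may be a long winding chain of nodes. High-range transmissions can jump over such a chain in arbitrarily many places, so the graph of components excludes no fixed minor. The chain also has unbounded diameter, so it cannot be treated as a disk.

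\subsection{Our results}
We determine when DPA in the plane has an approximation scheme.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$, a solution to DPA with at most $(1+\eps)\OPT$ high nodes can be computed deterministically in time $2^{O(\rho^6/\eps^8)}N^{O(1)}$.
\end{theorem}

\begin{theorem}\label{thm:hard}
There is a constant $\eps_0>0$ such that approximating DPA in the plane within $1+\eps_0$ is NP-hard when $\rho$ is part of the input. Under the Exponential Time Hypothesis, there is a constant $c>0$ such that no algorithm achieves this ratio in time $2^{O(\rho^c)}N^{O(1)}$.
\end{theorem}

Thus the dependence on $\rho$ in Theorem~\ref{thm:main} is optimal up to the degree of the polynomial in the exponent. We do not determine the best constant ratio for unbounded $\rho$. We do show that one additional power level removes the hardness for every $\rho$ (Corollary~\ref{cor:third}).

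Our main tool is Theorem~\ref{thm:contract}: in a sparse string graph, contracting an $\eps$-fraction of the vertices suffices to make the treewidth bounded. Section~\ref{sec:scss} applies it to the strongly connected spanning subgraph (SCSS) problem. There we also derive the conjecture of~\cite{ACP} from a theorem of Cameron and Thomassen~\cite{CT}.

\section{Contraction in String Graphs}

\begin{definition}
A \emph{representation} of a graph $\Gamma$ consists of a planar graph $H$ and nonempty connected subgraphs $H_v$ of $H$, one for each $v\in V(\Gamma)$. Distinct vertices $u,v$ must be adjacent in $\Gamma$ exactly when $H_u$ and $H_v$ share a vertex.
\end{definition}

The graphs that have a representation are the \emph{string graphs}, that is, the intersection graphs of curves in the plane. We always assume that $H$ is the union of the subgraphs $H_v$. For $d\ge1$, a graph is \emph{$d$-sparse} if any $s$ of its vertices span at most $ds$ edges. For $X\subseteq V(\Gamma)$, we obtain $\Gamma/X$ by contracting each connected component of the induced subgraph $\Gamma[X]$ to a single vertex.

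\begin{theorem}\label{thm:contract}
Let $\Gamma$ be a connected $d$-sparse string graph with $n$ vertices, given with a representation, and let $\eps\in(0,1]$. In polynomial time one can find a set $X$ of at most $\eps n$ vertices and a tree decomposition of $\Gamma/X$ of width $O(d^{3/2}/\eps^4)$.
\end{theorem}

A single vertex of $\Gamma$ may be crossed by many others, so planar layering cannot be applied directly. We first delete a small set $S$, leaving components of bounded size. These components do not cross one another. We then layer a planar graph in which the vertices of $S$ may spread over many layers. This is affordable because $S$ is small.

We use three known results.
\begin{enumerate}
\item[(A)] In a string graph with $s$ vertices and $m\ge2$ edges, one can delete $O(\sqrt m\log m)$ vertices so that each remaining component has at most $2s/3$ vertices~\cite{Mat}.
\item[(B)] For an $s$-vertex graph of treewidth $k$, a tree decomposition of width $O(k\log s)$ can be found in polynomial time~\cite{BGHK}.
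\item[(C)] A $k$-outerplanar graph has a tree decomposition of width at most $3k-1$, and it can be found in polynomial time~\cite{Bod}.
\end{enumerate}

\begin{lemma}\label{lem:pieces}
There is an integer $b=O(d^{3/2}/\eps^3)$ for which one can find, in polynomial time, a set $S\subseteq V(\Gamma)$ such that
(i) $|S|\le\eps n/2$,
(ii) every component of $\Gamma-S$ has at most $b$ vertices, and
(iii) every vertex outside $S$ has neighbors in at most one component of $\Gamma[S]$.
\end{lemma}
\begin{proof}
Induced subgraphs of $\Gamma$ are $d$-sparse string graphs. Applying (A) recursively shows that an induced subgraph with $s\ge2$ vertices has treewidth $O(\sqrt{ds}\log s)$. Every tree decomposition has a bag whose deletion leaves components of at most half the order. So by (B) we can find at most $c_0\sqrt d\,s^{2/3}$ vertices whose deletion leaves components of order at most $s/2$. Here $c_0$ is an absolute constant.

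Put $b=\lceil(20c_0\sqrt d/\eps)^3\rceil$. In the manner of Lipton and Tarjan~\cite{LT}, split components in this way until all have order at most $b$. When a component of order $s$ is split, charge $c_0\sqrt d\,s^{-1/3}$ to each of its vertices. The orders of the successive split components containing a given vertex exceed $b$ and at least halve at each step. The total charge to the vertex is therefore at most
\[
c_0\sqrt d\,b^{-1/3}\sum_{i\ge0}2^{-i/3}\le5c_0\sqrt d\,b^{-1/3}\le\eps/4 .
\]
So the set $S$ of deleted vertices satisfies (ii) and has size at most $\eps n/4$.

Now, while some vertex violates (iii), add it to $S$. Each addition decreases the number of components of $\Gamma[S]$. Hence there are at most $\eps n/4$ additions, and (i) holds at the end.
\end{proof}

The next lemma is a known vertex version of planar contraction decomposition~\cite{BLLSX,MMNT}, based on the layers of Baker~\cite{Baker}. We include its proof.

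\begin{lemma}\label{lem:layers}
Let $M$ be a connected planar graph and let $q\ge2$. In polynomial time one can partition $V(M)$ into possibly empty sets $Z_0,\dots,Z_{q-1}$ and find, for each $i$, a tree decomposition of $M/Z_i$ of width at most $3q+2$.
\end{lemma}
\begin{proof}
Fix a drawing of $M$. Let $L_j$ be the set of vertices on the outer face after $L_1,\dots,L_{j-1}$ have been deleted. Each edge lies within one layer or joins two consecutive layers. Let $Z_i$ be the union of the layers $L_j$ with $j\equiv i\pmod q$.

Consider such a $j$ and a component $K$ of $M[L_j\cup L_{j+1}\cup\cdots]$. The set $K\cap L_j$ is the vertex set of the outer boundary of $K$, so it is connected. It therefore becomes a single vertex of $M/Z_i$. This vertex separates $K\setminus L_j$ from all layers of index less than $j$. Consequently no block of $M/Z_i$ has vertices both in a layer before $L_j$ and in a layer after $L_j$.

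Each block is thus a minor of the graph induced by $q+1$ consecutive layers, which is $(q+1)$-outerplanar. Apply (C) to obtain decompositions of the blocks, and join them at the cut vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contract}]
Take $S$ and $b$ from Lemma~\ref{lem:pieces}. Call the components of $\Gamma[S]$ \emph{anchors} and the components of $\Gamma-S$ \emph{pieces}. By (ii) and (iii), each piece is adjacent to at most $b$ anchors.

For an anchor or a piece $Y$, let $H_Y=\bigcup_{v\in Y}H_v$. This graph is connected. The graphs $H_Y$ of distinct pieces are vertex-disjoint, and so are those of distinct anchors. Obtain a connected planar graph $M$ from $H$ by contracting $H_Q$, for each piece $Q$, to a vertex $x_Q$. For an anchor $A$, let $M_A$ be the image of $H_A$ in $M$. Then:
\begin{itemize}
\item $M_A$ is connected, and it contains $x_Q$ exactly when $A$ is adjacent to $Q$;
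\item each vertex of $M$ that is not of the form $x_Q$ lies in exactly one $M_A$;
\item each edge of $M$ lies in some $M_A$.
\end{itemize}
For $x\in V(M)$ define $\Psi(x)\subseteq V(\Gamma)$ as follows. If $x=x_Q$, it is the union of $Q$ and the anchors adjacent to $Q$. Otherwise it is the unique anchor $A$ with $x\in M_A$. This definition has four properties.
\begin{enumerate}
\item[(a)] Each $\Psi(x)$ induces a connected subgraph of $\Gamma$.
\item[(b)] If $xx'$ is an edge of $M$, then $\Psi(x)$ and $\Psi(x')$ contain a common anchor.
\item[(c)] For each $v\in V(\Gamma)$, the set $\{x:v\in\Psi(x)\}$ is nonempty and connected in $M$. Indeed, it is $\{x_Q\}$ if $v$ lies in a piece $Q$, and $V(M_A)$ if $v$ lies in an anchor $A$.
\item[(d)] The two ends of each edge of $\Gamma$ lie in a common set $\Psi(x)$. Indeed, the edge lies inside a piece, lies inside an anchor, or joins a piece to an anchor.
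\end{enumerate}

Apply Lemma~\ref{lem:layers} to $M$ with $q=\lceil2/\eps\rceil$. For one of the classes, call it $Z$, the pieces $Q$ with $x_Q\in Z$ have at most $n/q$ vertices in total. Let $X$ be the union of $S$ and these pieces. Then $|X|\le\eps n$.

For a vertex $y$ of $M/Z$, let $\Phi(y)$ be the image in $\Gamma/X$ of the union of the sets $\Psi(x)$, taken over all vertices $x$ that $y$ represents. We claim that $|\Phi(y)|\le2b$. Suppose that $y$ represents a component of $M[Z]$. Then the union is contained in $X$, and it is connected by (a) and (b). So $|\Phi(y)|=1$. Otherwise $y$ is a single vertex $x$ of $M$, and $\Psi(x)$ consists of at most $b$ vertices of a piece and at most $b$ anchors. Each anchor has a single image in $\Gamma/X$, and the claim follows.

Take the tree decomposition of $M/Z$, and replace each bag $\beta$ by $\bigcup_{y\in\beta}\Phi(y)$. By (d), every edge of $\Gamma/X$ lies in a new bag. A vertex $w$ of $\Gamma/X$ represents a connected subgraph of $\Gamma$. By (c) and (d), the set $\{y:w\in\Phi(y)\}$ is therefore nonempty and connected in $M/Z$. Hence the new bags that contain $w$ form a nonempty subtree. We have obtained a tree decomposition of $\Gamma/X$ with bags of size at most $2b(3q+3)=O(d^{3/2}/\eps^4)$.
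\end{proof}

\section{Dual Power Assignment}\label{sec:dpa}
For $R\subseteq P$, let $G_R$ be the communication graph in which the high nodes are those of $R$. The set $R$ is \emph{feasible} if $G_R$ is strongly connected. We assume that $P$ is feasible.

The graph $G_\emptyset$ is symmetric. In this section and the next, a \emph{component} is a component of $G_\emptyset$, and $n$ is the number of components. We assume $n\ge2$, since otherwise $\OPT=0$. As in~\cite{ACP,CK}, the \emph{components graph} $CG$ joins two components if they contain nodes at distance at most $r_H$.

\begin{definition}
For a node $p$, let $C(p)$ be its component, and let $\sigma(p)$ be the set of components that have a node within distance $r_H$ of $p$. The \emph{star} of $p$ consists of the arcs from $C(p)$ to the members of $\sigma(p)$. The \emph{density} $t$ is the largest number of components that have a node in one closed disk of radius $r_H$.
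\end{definition}

\begin{observation}\label{obs:basic}
A set $R$ is feasible if and only if the stars of its nodes form a strongly connected digraph on the components. Moreover, $\OPT\ge n$ and $2\le t\le(2\rho+1)^2$.
\end{observation}
\begin{proof}
Each component is strongly connected in every $G_R$, and only high nodes reach other components. This gives the first assertion, and shows that each component needs a high node. Since $CG$ has an edge, $t\ge2$. Nodes of distinct components are more than $r_L$ apart. So $t$ disjoint disks of radius $r_L/2$ fit in a disk of radius $r_H+r_L/2$.
\end{proof}

For dynamic programming we need a graph in which every $\sigma(p)$ is a clique, so we enlarge $CG$. For a component $C$, let $B_C$ be the union of all segments $pq$ with $p\in C$, $q\in P$ and $|pq|\le r_H$. Let $\Gamma$ be the intersection graph of the sets $B_C$.

Each $B_C$ is connected. Form a plane graph $H$ from all these segments, with a vertex at every node and at every crossing point. The sets $B_C$ are subgraphs of $H$. So $\Gamma$ is a string graph, and a representation can be computed in polynomial time.

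\begin{lemma}\label{lem:geometry}
The graph $\Gamma$ has the following properties.
\begin{enumerate}
\item[(i)] Every $\sigma(p)$ is a clique. In particular, $\Gamma$ contains $CG$ and is connected.
\item[(ii)] The ends of every edge of $\Gamma$ are joined in $CG$ by a path with at most three edges.
\item[(iii)] $\Gamma$ is $9t$-sparse.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), note that $p\in B_C$ for every $C\in\sigma(p)$.

For (ii), let $CC'$ be an edge. Some segment $pq$ with $p\in C$ meets some segment $p'q'$ with $p'\in C'$ at a point $z$, and both segments have length at most $r_H$. Choose an endpoint $u$ of $pq$ and an endpoint $u'$ of $p'q'$, each within $r_H/2$ of $z$. Then $|uu'|\le r_H$. So consecutive terms of $C,C(u),C(u'),C'$ are equal or adjacent in $CG$. Note also that $|pp'|\le2r_H$.

For (iii) we use the sampling method of Clarkson and Shor~\cite{CS}. Consider $s$ components that span $m$ edges of $\Gamma$. For each such edge $CC'$, fix a closest pair $(p,p')\in C\times C'$. The closed disk with diameter $pp'$ has radius at most $r_H$. It contains no other node of $C\cup C'$, and it contains nodes of at most $t-2$ other components.

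Select each of the $s$ components independently with probability $1/t$. Join two selected nodes if the closed disk having them as a diameter contains no third selected node. This is the Gabriel graph, which is planar. The pair $pp'$ is one of its edges with probability at least $t^{-2}(1-1/t)^{t-2}\ge1/(et^2)$.

Each selected component induces a connected subgraph of the Gabriel graph. Indeed, suppose that two of its nodes $u,v$ satisfy $|uv|\le r_L$ and are not joined. Then some selected node $z$ has $|uz|,|zv|<|uv|$. So $z$ lies in the same component, and we conclude by induction on the distance.

Contracting the selected components thus leaves a planar graph. After parallel edges are removed, it has at most three edges per vertex. Taking expectations gives $m/(et^2)\le3s/t$, and so $m\le9ts$.
\end{proof}

\subsection{Approximation algorithm}
\noindent{\bf Initialization.} Compute the components, the graph $\Gamma$ and its representation.

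\noindent{\bf Phase 1.} Apply Theorem~\ref{thm:contract} with $d=9t$ and accuracy $\eps/6$. This gives a set $X$ of at most $\eps n/6$ components and a tree decomposition of $\Gamma/X$.

\noindent{\bf Phase 2.} Take a spanning tree of each connected component of $\Gamma[X]$. Replace each tree edge by a path of at most three edges in $CG$, using Lemma~\ref{lem:geometry}(ii). For each edge $CC'$ of these paths, choose $p\in C$ and $p'\in C'$ with $|pp'|\le r_H$. Let $R_1$ be the set of all chosen nodes.

\noindent{\bf Phase 3.} Map every star to $\Gamma/X$. Find a minimum set $R_2\subseteq P$ whose mapped stars form a strongly connected digraph on $V(\Gamma/X)$. Section~\ref{sec:dp} shows how to do this.

The output is $R=R_1\cup R_2$.

\subsection{Time complexity}
The initialization and the first two phases take polynomial time. (The density $t$ can be computed in polynomial time, or replaced by its bound from Observation~\ref{obs:basic}.) The tree decomposition has width $w=O(t^{3/2}/\eps^4)$. By Lemma~\ref{lem:geometry}(i), the vertices of each mapped star form a clique of $\Gamma/X$. So Lemma~\ref{lem:dp} below applies, and the total time is
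\[
2^{O(t^3/\eps^8)}N^{O(1)}\le2^{O(\rho^6/\eps^8)}N^{O(1)}.
\]
In particular, the scheme is polynomial whenever the density is bounded, whatever the value of $\rho$.

\subsection{Approximation ratio}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Components that are identified in $\Gamma/X$ can reach one another in $G_{R_1}$. The stars of $R_2$ make the quotient strongly connected. Hence $R$ is feasible.

Phase 2 chooses at most six nodes for each of at most $|X|$ tree edges. So $|R_1|\le\eps n\le\eps\,\OPT$. Identifying vertices preserves strong connectivity, so an optimal solution is a candidate for $R_2$. Thus $|R_2|\le\OPT$ and $|R|\le(1+\eps)\OPT$.
\end{proof}

The same guarantee holds for the total power, which equals $Nr_L^\alpha+|R|(r_H^\alpha-r_L^\alpha)$. If one more level is available, the dependence on $\rho$ disappears.

\begin{corollary}\label{cor:third}
Let $\eps\in(0,1)$, and let $W$ be the minimum total power of a feasible dual assignment. In time $2^{(1/\eps)^{O(1)}}N^{O(1)}$ one can find a strongly connected assignment with ranges in $\{r_L,\eps r_H,r_H\}$ and total power at most $(1+3\eps)W$.
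\end{corollary}
\begin{proof}
If $\eps r_H\le r_L$, apply Theorem~\ref{thm:main} directly. Otherwise apply it with low range $\eps r_H$. Raising the low range does not increase the optimum, so we obtain a set $R$ with $|R|\le(1+\eps)\OPT$.

Each component for the range $\eps r_H$ is a union of original components. Connect these along a spanning tree, giving range $\eps r_H$ to two nodes per tree edge. Then give range $r_H$ to the nodes of $R$, and range $r_L$ to all remaining nodes. The resulting graph is strongly connected. Its total power is at most $(1+\eps)W+2n(\eps r_H)^\alpha$, and $nr_H^\alpha\le W$.
\end{proof}

\subsection{Optimal solution for $\Gamma/X$}\label{sec:dp}
\begin{lemma}\label{lem:dp}
Suppose that we are given a graph $\Gamma'$, a tree decomposition of $\Gamma'$ of width $w$, and a list of stars (sets of arcs with a common tail). Suppose that the vertices of each star form a clique of $\Gamma'$. Then a minimum sublist that forms a strongly connected digraph on $V(\Gamma')$, if one exists, can be found in time $2^{O(w^2)}$ times a polynomial in the input size.
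\end{lemma}
\begin{proof}
Every clique is contained in a bag. Add a fixed vertex $z$ to all bags. Convert the decomposition to the usual rooted form, in which the root and the leaves have bag $\{z\}$. Each nonleaf node introduces a vertex, introduces a star contained in its bag, forgets a vertex, or joins two children with the same bag. Each star is introduced exactly once.

Consider a node with bag $\beta$, and a set of stars introduced in its subtree. Call the set \emph{viable} if, in the digraph it forms, every vertex forgotten in the subtree can reach $\beta$ and can be reached from $\beta$. Its \emph{signature} is the reachability relation of this digraph restricted to $\beta$. For each signature we store a smallest viable set with that signature.

Viability and signature are determined by the corresponding data at the children.
\begin{itemize}
\item A newly introduced vertex is isolated.
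\item When a star is introduced, it is either omitted, or its arcs are added to the signature and the transitive closure is taken. Its arcs lie within $\beta$, so viability does not change.
\item When $v$ is forgotten, a set is viable exactly when it was viable at the child and, in the child's signature, $v$ reaches $\beta$ and is reached from $\beta$. The signature is then restricted to $\beta$.
\item At a join, the two sides share only the vertices of $\beta$. So a set is viable exactly when both of its parts are. Its signature is the transitive closure of the union of their signatures.
\end{itemize}
There are at most $2^{(w+2)^2}$ signatures per node, so the tables can be filled within the stated time. At the root, a set is viable exactly when its digraph is strongly connected.
\end{proof}

\section{Hardness of Approximation}
We reduce from the following problem. The input is a 3-CNF formula with $\nu$ variables and $m\ge\nu$ clauses, in which every variable occurs five times. For some constant $\gamma>0$, it is NP-hard to distinguish satisfiable formulas from those in which every assignment leaves at least $\gamma m$ clauses unsatisfied~\cite{Feige}.

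The clauses become parallel chains of nodes. Two disks of radius $r_H$ can intersect in a lens that crosses all the chains and yet is narrower than the gaps between consecutive nodes. We are then free to decide which chain has a node in the lens. Put
\[
h=3(m+1),\qquad a=2h^2,\qquad r_L=2,\qquad r_H=a+1 .
\]

\noindent{\bf Wires.} For $0\le j\le m$, the wire $W_j$ contains the nodes $(\xi,3j+3)$ for all odd integers $\xi$ with $-1\le\xi\le26a\nu$. For $j\ge1$ it represents clause $j$. The wire $W_0$ is auxiliary.

\noindent{\bf Terminals.} Place a terminal at $(2ai,0)$ for $0\le i<13\nu$, and give each variable a block of $13$ consecutive terminals. Join the first and last terminals of each block by a chain of nodes with spacing $2$. The chain goes vertically down to the line $y=-2a$, along that line, and vertically up again. Each variable now has $12$ \emph{elements}: this chain, including its two terminals, and the $11$ terminals in between.

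\noindent{\bf Slots.} Number the $12$ gaps between consecutive terminals of a block from left to right. In each gap we add one \emph{slot node} to one wire. It lies at the height of that wire, above the midpoint of the gap, so its abscissa is an even integer. For each clause containing the variable positively, use a separate odd-numbered gap and the wire of that clause. For each clause containing it negatively, use a separate even-numbered gap and the wire of that clause. All other gaps use $W_0$. Since a variable occurs five times, $W_0$ receives slot nodes of both parities in every block.

The instance has $O(m^4)$ nodes, and $\rho=O(m^2)$.

\begin{lemma}\label{lem:gadget}
The components of the instance are the wires and the elements. Moreover:
\begin{enumerate}
\item[(i)] With range $r_H$, every wire node and every terminal reaches every wire, and no element reaches another element.
\item[(ii)] With range $r_H$, a slot node reaches exactly the two elements on either side of its gap. Every other wire node reaches at most one element.
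\end{enumerate}
\end{lemma}
\begin{proof}
Wires are at distance at least $3$ from one another and from the elements. Distinct elements are at distance at least $2a>r_H$. Every wire node and every terminal is within $\sqrt{1+h^2}\le r_H$ of some node of each wire. This proves the first assertion and (i).

The horizontal parts of the chains are farther than $r_H$ from the wires. A node on a vertical part is farther from any wire node than the terminal above it. So a wire node reaches an element exactly when it reaches one of its terminals. It cannot reach two nonconsecutive terminals, since $4a>2r_H$.

A slot node is within $\sqrt{a^2+h^2}\le a+1$ of both terminals of its gap. Any other wire node has an odd abscissa. Given two consecutive terminals, its horizontal distance from one of them is at least $a+1$. As its height is positive, it does not reach that terminal.
\end{proof}

By (ii), the slot nodes of a variable act as the edges of a $12$-cycle on its elements. This cycle has two perfect matchings, the odd slots and the even slots. We read them as \emph{true} and \emph{false}, respectively.

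\begin{lemma}\label{lem:gap}
If the formula is satisfiable, then $\OPT\le18\nu$. If there is a feasible set of size $18\nu+k$, then some assignment leaves at most $7k$ clauses unsatisfied.
\end{lemma}
\begin{proof}
Given a satisfying assignment, choose one terminal of each element. For each variable, also choose the six slot nodes of the matching that encodes its value. This gives $18\nu$ nodes. Every wire, including $W_0$, contains a chosen node, so the wires reach one another. Every element reaches the wires and is reached by a chosen slot node. Hence the set is feasible.

Conversely, let $R$ be feasible with $|R|=18\nu+k$. Each of the $12\nu$ elements contains a node of $R$, so $R$ has at most $6\nu+k$ wire nodes. Each element must be reached by one of these. A wire node reaches at most two elements, and if it reaches two then they belong to the same variable. So each variable is served by at least six wire nodes of $R$, and no node serves two variables.

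Call a variable \emph{clean} if it is served by exactly six. At most $k$ variables are not clean. The six nodes of a clean variable form a perfect matching of its $12$-cycle, so they determine a truth value. Give the other variables arbitrary values.

At most $6\nu+k-6(\nu-k)=7k$ wire nodes of $R$ do not serve a clean variable. Every clause wire contains a node of $R$. If that node serves a clean variable, then it is a slot node of a true literal, and the clause is satisfied.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Lemma~\ref{lem:gap}, it is NP-hard to distinguish $\OPT\le18\nu$ from
\[
\OPT\ge18\nu+\gamma m/7\ge(1+\gamma/126)\,18\nu .
\]
So we may take $\eps_0=\gamma/200$.

Composing the reductions maps a 3-SAT instance with $s$ variables to a DPA instance with $N=s^{O(1)}$ and $\rho=O(s^{c_1})$, for some constant $c_1$. An algorithm with ratio $1+\eps_0$ and running time $2^{O(\rho^c)}N^{O(1)}$, where $c=1/(2c_1)$, would decide 3-SAT in time $2^{O(\sqrt s)}$. This contradicts the Exponential Time Hypothesis.
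\end{proof}

\section{Applications to SCSS}\label{sec:scss}
The SCSS problem asks for a strongly connected spanning subgraph of a digraph with the fewest arcs. For general digraphs, Hajiaghayi and Yun~\cite{HY} recently obtained a ratio slightly below $3/2$. As in~\cite{ACP}, we consider symmetric digraphs, in which each edge of a graph is replaced by two opposite arcs. The closely related \emph{graphic traveling salesman problem} asks for a shortest closed walk through all vertices.

\begin{theorem}
Let $\Gamma$ be a connected $d$-sparse string graph, given with a representation. Both SCSS in the symmetric digraph of $\Gamma$ and the graphic traveling salesman problem in $\Gamma$ can be approximated within $1+\eps$ in time $2^{(d/\eps)^{O(1)}}$ times a polynomial in the input size.
\end{theorem}
\begin{proof}
Let $\Gamma$ have $n\ge2$ vertices, so that both optima are at least $n$. Apply Theorem~\ref{thm:contract} with accuracy $\eps/2$. Let $F$ consist of a spanning tree of each component of $\Gamma[X]$, so that $|E(F)|\le\eps n/2$. Contraction increases neither optimum.

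For SCSS, solve the problem in $\Gamma/X$ by Lemma~\ref{lem:dp}, treating each arc as a star. Then add both orientations of every edge of $F$.

For the salesman problem, find an optimal walk in $\Gamma/X$ by the standard dynamic program for bounded treewidth, and lift its edges to $\Gamma$. Each tree of $F$ then contains an even number of vertices of odd degree. Some subforest $J$ of $F$ has exactly these vertices as its vertices of odd degree. Add the edges of $J$ once and the other edges of $F$ twice. The result is a connected spanning Eulerian multigraph.

In both cases the added cost is at most $2|E(F)|\le\eps n$.
\end{proof}

\subsection{Second Hamiltonian cycle}
For arbitrary symmetric digraphs, the analysis in~\cite{ACP} of the SCSS algorithm of Khuller, Raghavachari and Young depends on Conjecture~2.1 of that paper. The conjecture follows quickly from a later theorem of Cameron and Thomassen~\cite{CT}: \emph{if a graph has a vertex of odd degree, then each edge lies on an even number of cycles that contain all the vertices of odd degree.} We prove it with a prescribed edge.

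\begin{theorem}
Let $C$ be a cycle in a graph $G$ such that $G-E(C)$ is connected. Then every edge $e$ of $C$ lies on a cycle other than $C$ that contains all the vertices of $C$.
\end{theorem}
\begin{proof}
Let $x$ be an end of $e$. Put $T=V(C)$ if $|V(C)|$ is even, and $T=V(C)\setminus\{x\}$ otherwise. Pair up the vertices of $T$, and join each pair by a path in $G-E(C)$. Let $J$ be the symmetric difference of the edge sets of these paths.

The vertices of odd degree in $C\cup J$ are exactly those of $T$, and $T\ne\emptyset$. So $C\cup J$ has an even number of cycles that contain $e$ and $T$. One of them is $C$, so there is another. It contains $x$ because it contains $e$, and hence it contains all of $V(C)$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ACP} A.~K. Abu-Affash, P.~Carmi, A.~Parush Tzur. Dual power assignment via second Hamiltonian cycle. arXiv:1402.5783, 2014.
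\bibitem{Baker} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM} 41, 1994.
\bibitem{BLLSX} S.~Bandyapadhyay, W.~Lochet, D.~Lokshtanov, S.~Saurabh, J.~Xue. Subexponential parameterized algorithms for cut and cycle hitting problems on $H$-minor-free graphs. \emph{SODA}, 2022.
\bibitem{Bod} H.~L. Bodlaender. A partial $k$-arboretum of graphs with bounded treewidth. \emph{Theoret. Comput. Sci.} 209, 1998.
\bibitem{BGHK} H.~L. Bodlaender, J.~R. Gilbert, H.~Hafsteinsson, T.~Kloks. Approximating treewidth, pathwidth, frontsize, and shortest elimination tree. \emph{J. Algorithms} 18, 1995.
\bibitem{Cal} G.~Calinescu. 1.61-approximation for min-power strong connectivity with two power levels. \emph{J. Comb. Optim.} 31, 2016.
\bibitem{CT} K.~Cameron, C.~Thomassen. Cycles containing all the odd-degree vertices. \emph{J. Combin. Theory Ser. B} 143:219--225, 2020.
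\bibitem{CK} P.~Carmi, M.~J. Katz. Power assignment in radio networks with two power levels. \emph{Algorithmica} 47, 2007.
\bibitem{Chen} J.-J. Chen, H.-I. Lu, T.-W. Kuo, C.-Y. Yang, A.-C. Pang. Dual power assignment for network connectivity in wireless sensor networks. \emph{GLOBECOM}, 2005.
\bibitem{CS} K.~L. Clarkson, P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4, 1989.
\bibitem{DHK} E.~D. Demaine, M.~Hajiaghayi, K.~Kawarabayashi. Contraction decomposition in $H$-minor-free graphs and algorithmic applications. \emph{STOC}, 2011.
\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM} 45, 1998.
\bibitem{Gri} B.~Grimmer. Dual-based approximation algorithms for cut-based network connectivity problems. arXiv:1508.05567, 2015.
\bibitem{HY} M.~Hajiaghayi, C.~Yun. Breaking long-standing barriers for minimum strongly connected spanning subgraphs. arXiv:2611.35563, 2026.
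\bibitem{Klein} P.~N. Klein. A linear-time approximation scheme for TSP in undirected planar graphs with edge-weights. \emph{SIAM J. Comput.} 37, 2008.
\bibitem{LT} R.~J. Lipton, R.~E. Tarjan. Applications of a planar separator theorem. \emph{SIAM J. Comput.} 9, 1980.
\bibitem{MMNT} D.~Marx, P.~Misra, D.~Neuen, P.~Tale. A framework for parameterized subexponential algorithms for generalized cycle hitting problems on planar graphs. \emph{SODA}, 2022.
\bibitem{Mat} J.~Matou\v{s}ek. Near-optimal separators in string graphs. \emph{Combin. Probab. Comput.} 23, 2014.
\bibitem{PSZ} F.~Panolan, S.~Saurabh, M.~Zehavi. Contraction decomposition in unit disk graphs and algorithmic applications in parameterized complexity. \emph{SODA}, 2019.
\bibitem{Rong} Y.~Rong, H.~Choi, H.-A. Choi. Dual power management for network connectivity in wireless sensor networks. \emph{IPDPS}, 2004.
\end{thebibliography}
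\end{document}
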